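\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}
\newtheorem*{isoagain}{Theorem \ref{thm:iso}}
\newtheorem*{paagain}{Theorem \ref{thm:pa}}

\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\tr}{tr}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\cA{{\mathcal A}}
\def\bB{{\mathbf B}}

\begin{document}

\centerline{\large A Short Construction of the Periodic Direction Field}
\vspace{10mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

A translation surface is a closed surface assembled from finitely many
plane triangles whose sides are paired by translations. Every direction
in the plane gives a flow on the surface, and one would like to know
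which of these flows are periodic.

There is an algebraic obstruction to periodicity, the
Sah--Arnoux--Fathi invariant of the flow (\cite{arnoux}). Kenyon and
Smillie (\cite{ks}) collected these obstructions, for all directions at
once, into a single invariant $J\in\RR^2\wedge_\QQ\RR^2$. A direction in
which the obstruction vanishes is called {\em algebraically periodic}.
Such directions are central to the work of Calta (\cite{calta}) in genus
two, and they appear in the language of flux in the work of McMullen
(\cite{mcmullen}).

The purpose of this paper is to give a short proof of the main theorem
of Calta and Smillie (\cite[Theorem 1.1]{cs}).

\begin{theorem}\label{thm:main}
Let $S$ be a translation surface of genus $g$ with at least three
algebraically periodic directions. Take any linear coordinates in which
three such directions have slopes $0$, $1$ and $\infty$. Then the set of
all algebraically periodic slopes is $K\cup\{\infty\}$, where $K$ is a
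number field of degree at most $g$. In particular this set is infinite.
\end{theorem}

The field $K$ is the {\em periodic direction field} of $S$.

The proof in \cite{cs} has several stages. The invariant $J$ is
interpreted by means of cup products. A space called the essential
holonomy is constructed, on whose dual the cup product is
non-degenerate, and this space is identified with the smallest rational
subspace that carries $J$. A study of isotropic subspaces and maximal
lines then places $K$ inside an auxiliary field of degree at most $g$.
That $K$ is itself a field is quoted from \cite{calta}, and is proved
again using the complex embeddings of the auxiliary field. Later
accounts (\cite{as}, \cite{csch}, \cite{ds}) quote the result, and we
know of no other proof of the full statement.

The proof given here needs none of these constructions. We use the fact
that $\RR\otimes_\QQ\RR$ is a commutative ring. In this ring the
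obstruction for slope $t$ factors as
$$(1\otimes t-t\otimes 1)\,T$$
with $T\ne0$ independent of $t$, and the field axioms for $K$ can be
read off. The same relation puts a rescaled copy of $K^2$ inside the
absolute holonomy, whose dimension is at most $2g$. The argument
occupies Sections \ref{sec:basics}--\ref{sec:field}. It starts from the
definition of $J$, and the only theorem of topology that it uses is
$\dim H_1(S;\QQ)=2g$.

The ingredients have antecedents. The tensor $T$ is Calta's $J_{xy}$
(\cite{calta0}). Our equation for $K$ is a tensor form of the
self-adjointness criterion of \cite[Section 6]{cs}, which is obtained
there for slopes already known to lie in the auxiliary number field; the
same relation is used to produce examples in \cite[Section 7]{cs}.
Lemma~\ref{lem:cycle}, which we prove directly, is a weak form of the
known expression for $J$ in a symplectic homology basis
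(\cite{calta0}). The simplification comes from establishing the equation
for all real $t$ at the outset, and from getting the degree bound
straight from that equation.

As a by-product we obtain brief proofs of two other results of Calta and
Smillie (\cite[Theorems 8.1 and 1.2]{cs}). Let $\Iso(J)$ be the
stabilizer of $J$ in $SL(2,\RR)$.

\begin{theorem}\label{thm:iso}
In the coordinates of Theorem~\ref{thm:main}, $\Iso(J)=SL(2,K)$.
\end{theorem}

\begin{theorem}\label{thm:pa}
Let $M\in SL(2,\RR)$ be the derivative of an affine pseudo-Anosov map of
$S$. Then $S$ has three algebraically periodic directions and
$K=\QQ(\tr M)$.
\end{theorem}

\section{Basics}\label{sec:basics}

Fix an edge to edge decomposition of $S$ into triangles $\Delta_j$. Let
$e_j$ and $e_j'$ be two consecutive sides of $\Delta_j$, oriented
counterclockwise, and let $v_j,w_j\in\RR^2$ be the corresponding
vectors. By definition
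$$J=\sum_j v_j\wedge w_j\ \in\ \RR^2\wedge_\QQ\RR^2 .$$
The choice of triangles does not affect $J$ (\cite{ks}).

\begin{definition}
Let $\alpha:\RR^2\to\RR$ be a non-zero real linear form. The direction
$\ker\alpha$ is {\em algebraically periodic} if the projection
$\sum_j\alpha(v_j)\wedge\alpha(w_j)$ of $J$ is zero in
$\RR\wedge_\QQ\RR$.
\end{definition}

Rescaling $\alpha$ composes it with a $\QQ$-linear automorphism of
$\RR$, so the condition depends only on $\ker\alpha$.

Sending each oriented edge to its vector gives a $\QQ$-linear map
$\hol:H_1(S;\QQ)\to\RR^2$. Its image $\Lambda$ is the {\em absolute
holonomy}, and $\dim_\QQ\Lambda\le 2g$.

Let $\cA$ be the commutative ring $\RR\otimes_\QQ\RR$, in which
$(a\otimes b)(c\otimes d)=ac\otimes bd$. For real linear forms $\alpha$
and $\beta$ on $\RR^2$ put
$$B(\alpha,\beta)=\sum_j\bigl(\alpha(v_j)\otimes\beta(w_j)
-\alpha(w_j)\otimes\beta(v_j)\bigr)\in\cA .$$
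This is additive in each argument, and
\begin{equation}\label{eq:scale}
B(s\alpha,t\beta)=(s\otimes t)\,B(\alpha,\beta)
\qquad\text{for } s,t\in\RR .
\end{equation}
The map $a\wedge b\mapsto a\otimes b-b\otimes a$ is injective, so
$\ker\alpha$ is algebraically periodic exactly when
$B(\alpha,\alpha)=0$.

Given linear coordinates $x,y$ on the plane, we write $T=B(x,y)$. The
multiplication map $a\otimes b\mapsto ab$ sends $T$ to
$\sum_j\det(v_j,w_j)$. Up to sign this is twice the area of $S$ in these
coordinates. Hence $T\neq0$.

\section{Cycles determined by $J$}\label{sec:cycles}

The genus enters through the following observation.

\begin{lemma}\label{lem:cycle}
For every $\QQ$-linear map $\theta:\RR^2\to\QQ$ the vector
$$J_\theta=\sum_j\bigl(\theta(w_j)\,v_j-\theta(v_j)\,w_j\bigr)$$
lies in $\Lambda$.
\end{lemma}

\begin{proof}
It is enough to show that the rational $1$-chain
$c=\sum_j\bigl(\theta(w_j)e_j-\theta(v_j)e_j'\bigr)$ is a cycle, since
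then $J_\theta=\hol(c)$. Let $p,q,r\in\RR^2$ be the corners of
$\Delta_j$, with $v_j=q-p$ and $w_j=r-q$, and let $[p],[q],[r]$ be their
images in $S$, which need not be distinct. The $j$th term of $c$ has
boundary
$$\theta(q-r)\,[p]+\theta(r-p)\,[q]+\theta(p-q)\,[r].$$
So each corner contributes $\theta(\xi)-\theta(\xi')$ to its vertex,
where $\xi$ and $\xi'$ are the vectors of the first and second sides
leaving that corner in counterclockwise order. As we go around a vertex
of $S$, the second side of each corner is glued by a translation to the
first side of the next. The contributions cancel, and $\partial c=0$.
\end{proof}

\section{The Periodic Direction Field}\label{sec:field}

We begin by attaching a field to each element of $\cA$.

\begin{lemma}\label{lem:field}
For any $z\in\cA$ the set
$$K(z)=\{t\in\RR:\ (t\otimes1)z=(1\otimes t)z\}$$
is a subfield of $\RR$.
\end{lemma}

\begin{proof}
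It is a rational subspace containing $1$. If $s,t\in K(z)$ then
$(st\otimes1)z=(s\otimes t)z=(1\otimes st)z$. If $t\ne0$, multiplying
the equation for $t$ by $t^{-1}\otimes t^{-1}$ gives the equation for
$t^{-1}$.
\end{proof}

Any three distinct lines through the origin have slopes $0$, $1$ and
$\infty$ in suitable linear coordinates, so coordinates as in the
theorem exist.

\begin{mainagain}
If the slopes $0$, $1$ and $\infty$ are algebraically periodic, then the
set of algebraically periodic slopes is $K\cup\{\infty\}$, where $K$ is
a number field of degree at most $g$.
\end{mainagain}

\begin{proof}
The hypothesis says that $B(y,y)$, $B(y-x,y-x)$ and $B(x,x)$ vanish.
Expanding the second of these gives $B(y,x)=-T$. By \eqref{eq:scale},
for every real $t$,
$$B(y-tx,\,y-tx)=(1\otimes t-t\otimes1)\,T .$$
Thus the finite algebraically periodic slopes form the field $K=K(T)$.

It remains to bound the degree. Since $T\ne0$ we can write
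$T=\sum_i a_i\otimes b_i$ with the $b_i$ linearly independent over $\QQ$
and with $u=a_1\ne0$. Choose a $\QQ$-linear map $f:\RR\to\QQ$ which is
$1$ on $b_1$ and $0$ on the other $b_i$. Define $F:\cA\to\RR$ by
$F(a\otimes b)=af(b)$. Then $F((s\otimes1)T)=su$ for all real $s$.
Comparing the definitions of $B$ and $J_\theta$ gives
\begin{equation}\label{eq:contract}
F(B(\alpha,\beta))=\alpha(J_{f\circ\beta}).
\end{equation}
Now let $s,t\in K$ and take $\beta=sy-tx$. We have
$$B(x,\beta)=(1\otimes s)T=(s\otimes1)T,\qquad
  B(y,\beta)=(1\otimes t)T=(t\otimes1)T .$$
Applying $F$ shows that $J_{f\circ\beta}$ has coordinates $(su,tu)$. By
Lemma~\ref{lem:cycle},
\begin{equation}\label{eq:inside}
uK\times uK\subset\Lambda .
\end{equation}
Therefore $2[K:\QQ]\le\dim_\QQ\Lambda\le2g$.
\end{proof}

\section{$\Iso(J)$ and affine automorphisms}

Theorem~\ref{thm:main} is now proved. In this section we derive the two
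by-products.

Put
$$\bB=\begin{bmatrix}B(x,x)&B(x,y)\\ B(y,x)&B(y,y)\end{bmatrix}.$$
This is the image of $J$ under the injection
$v\wedge w\mapsto v\otimes w-w\otimes v$, once $\RR^2\otimes_\QQ\RR^2$
is identified with the $2\times2$ matrices over $\cA$. For a real matrix
$M$, let $M_1$ and $M_2$ be the matrices obtained by applying the ring
homomorphisms $t\mapsto t\otimes1$ and $t\mapsto1\otimes t$ to its
entries. Replacing $v_j,w_j$ by $Mv_j,Mw_j$ replaces $\bB$ by
$M_1\bB M_2^{\top}$. So for $M\in SL(2,\RR)$,
\begin{equation}\label{eq:iso}
M\in\Iso(J)\iff M_1\bB=\bB\,(M_2^{-1})^{\top}.
\end{equation}

\begin{isoagain}
If the slopes $0$, $1$ and $\infty$ are algebraically periodic, then
$\Iso(J)=SL(2,K)$.
\end{isoagain}

\begin{proof}
Here $\bB=TE$ with
$E=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. Since
$\det M=1$ we have $E(M_2^{-1})^{\top}=M_2E$. The condition in
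\eqref{eq:iso} becomes $TM_1=TM_2$, which says that every entry of $M$
lies in $K(T)$.
\end{proof}

For the last theorem we use a result of Kenyon and Smillie
(\cite[Appendix]{ks}), as does the proof in \cite{cs}: if
$M\in SL(2,\RR)$ is the derivative of an affine pseudo-Anosov map of
$S$, then $k=\QQ(\tr M)$ is a number field, and $\Lambda=k^2$ in
suitable linear coordinates. The use of $M+M^{-1}$ below is McMullen's
idea (see \cite[Section 9]{mcmullen} and \cite[Section 9]{cs}).

\begin{paagain}
Let $M\in SL(2,\RR)$ be the derivative of an affine pseudo-Anosov map of
$S$. Then $S$ has three algebraically periodic directions and
$K=\QQ(\tr M)$.
\end{paagain}

\begin{proof}
Write $\tau=\tr M$ and $k=\QQ(\tau)$, and take coordinates with
$\Lambda=k^2$. The affine map carries one triangulation of $S$ to
another, so $M$ and $M^{-1}$ lie in $\Iso(J)$. Adding the two
corresponding equations \eqref{eq:iso} and using $M+M^{-1}=\tau I$ gives
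$(\tau\otimes1)\bB=(1\otimes\tau)\bB$.

Let $\alpha$ be a non-zero linear form with coefficients in $k$, and put
$z=B(\alpha,\alpha)$. This is an $\cA$-linear combination of the entries
of $\bB$, so $\tau\in K(z)$. By Lemma~\ref{lem:field}, $k\subset K(z)$.
Write $z=\sum_i a_i\otimes b_i$ with the $b_i$ linearly independent over
$\QQ$. Equation \eqref{eq:contract} holds for any $\QQ$-linear
$f:\RR\to\QQ$. Taking $f$ dual to $b_i$ and using Lemma~\ref{lem:cycle}
we get $a_i\in\alpha(\Lambda)\subset k$. Hence
$$z^2=\sum_i(a_i\otimes b_i)z=\Bigl(1\otimes\sum_i a_ib_i\Bigr)z=0,$$
because the multiplication map sends $B(\alpha,\alpha)$ to zero. But $z$
lies in $k\otimes_\QQ\RR$, which is a product of fields, so $z=0$.

Thus all slopes in $k\cup\{\infty\}$ are algebraically periodic, and
$k\subset K$. By \eqref{eq:inside} we have $uK\subset k$, and comparing
degrees gives $K=k$.
\end{proof}

\end{document}
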